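# A Few Updates Cost as Much as Many: Tight Space Bounds for Filters and Retrieval

Claude

*Autonomous unpublished manuscript*

## Abstract

A filter with false positive rate $\varepsilon=2^{-L}=o(1)$ can store $n$ keys in $nL+o(n)$ bits, even when the keys arrive one at a time. Kuszmaul, Liang and Zhou (FOCS 2025) proved that supporting $\omega(n)$ insertions and deletions costs $n\log e$ further bits. Hu, Kuszmaul, Liang and Zhou (2026) found the same cost in retrieval with updatable values, by a different proof, and asked whether one argument captures both bounds.

We give such an argument, and it shows that the cost appears much earlier. Already $\omega(n/L)$ deletions force a filter to use $nL+n\log e-o(n)$ bits, even if rare false negatives are allowed. The same number of updates forces the same space in retrieval with $L$-bit values. The threshold is optimal: with $d$ updates, the redundancy of both problems is $\Theta(\min\{dL,n\})$, up to $o(n)$.

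The argument also applies to the distribution-aware filters of Bercea, Houen and Pagh. When $d=o(n)$ keys are replaced, an optimal filter pays $\log e$ extra bits for each key on which it spends many more than $n/d$ bits, and no extra bits for keys on which it spends many fewer. If few keys lie near that threshold, this determines the space up to $o(n)$ bits.

## 1 Introduction

This paper determines how many updates a filter can absorb before it needs as much space as a fully dynamic one. A filter [3] represents a set $S$ of at most $n$ keys from a universe of size $u$. It accepts every key of $S$ and accepts any other key with probability at most $\varepsilon$. We write $L=\log(1/\varepsilon)$, with logarithms to base 2. A static filter needs essentially $nL$ bits [5], and we call any excess the *redundancy*.

**Two ways to delete.** A filter can leave the bits of a deleted key in place and store the next key elsewhere. After $d$ replacements it has wasted about $dL$ bits. Alternatively, it can store one fingerprint per key [5] and erase that fingerprint on deletion. This costs $n\log e$ redundant bits from the start, however few deletions occur.

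One would hope for something in between, such as a nearly static filter that lets one percent of its keys be replaced. The known tight lower bound [10] does not exclude this, because it needs a superlinear number of operations.

**The model.** A data structure has a free random tape. It has no access to its keys except through the arguments of its operations, and queries do not change its state. We ignore running time. The structure *uses $M$ bits* if its states form a prefix-free set of strings and, after any fixed sequence of operations, the expected length of the state is at most $M$. A fixed memory of $M$ bits is a special case.

A *filter with $d$ deletions* starts empty and supports insertions of absent keys and at most $d$ deletions of present keys, subject to $|S|\le n$. A *retrieval structure with $d$ updates* is built on $n$ keys with $L$-bit values and supports at most $d$ changes of a value. A query returns the current value of a stored key, and an arbitrary value for any other key.

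**Input and query distributions.** Bercea, Houen and Pagh [1] asked what an optimal filter looks like when keys come from a distribution $\mathcal P=(p_x)$ and queries from a distribution $\mathcal Q=(q_x)$, both available for free. We add updates to their setting. The universe $\mathcal U$ is finite and every $p_x$ is positive.

**Definition 1.** A *$(\mathcal P,\mathcal Q,\varepsilon)$-filter with $d$ replacements* is built from the multiset of $n$ independent draws from $\mathcal P$. A replacement deletes one of the current draws and inserts a fresh draw. For every fixed choice of the draws to be replaced, and at all times, the accepted set $A$ contains the current set $S$ and satisfies $\mathbb E[\mathcal Q(A\setminus S)]\le\varepsilon$. Here, and in the space bound, expectations are over both the draws and the tape.

### 1.1 Our Contributions

**The lower bound.** Our main result covers filters and retrieval together.

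**Theorem 2 (Lower bound).** *Let $n,L\to\infty$, let $\gamma>0$ be a constant, and let $d\ge\gamma n/L$. Each of the following uses at least $nL+c(\gamma)\,n-o(n)$ bits:*

- *a filter with $d$ deletions and $u=\omega(n/\varepsilon)$, even if it may reject each present key with probability $o(1/L^2)$;*
- *a retrieval structure with $d$ updates and $u=\omega(n)$.*

*Here $c(\gamma)\ge\gamma/(10+3\gamma)$ for all $\gamma$, and $c(\gamma)\ge\log e-O\big(\frac{\log\gamma}{\gamma}\big)$ for $\gamma\ge2$. In particular, $d=\omega(n/L)$ forces $nL+n\log e-o(n)$ bits.*

This contains the $n\log e$ bounds of both [10] and [9], and reduces the number of updates they need to $o(n)$. The hard input is simple: store $n$ random keys and update a random batch of them once.

**The matching constructions.** The number of updates in Theorem 2 cannot be lowered.

**Theorem 3 (Few updates).** *Let $L\to\infty$ with $L\le n$, let $\gamma>0$ be a constant, and let $d\le\gamma n/L$. Both problems can be solved in $nL+\min\{2\gamma,\log e\}\,n+o(n)$ bits.*

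So the redundancy is $o(n)$ if and only if $d=o(n/L)$.

**The distribution-aware filter.** Let $\tau\ge\varepsilon$ solve $\sum_x\min\{q_x,\tau p_x\}=\varepsilon$, and define

$$k_x=\max\Big\{0,\ \log\frac{q_x}{\tau p_x}\Big\},\qquad \mathcal E=n\sum_x p_xk_x .$$

This is the usual allocation of $k_x$ bits to key $x$, and it satisfies $\sum_xq_x2^{-k_x}=\varepsilon$. Let $\mathsf{OPT}$ be the least space of a filter as in Definition 1.

**Theorem 4 (Distribution-aware filter).** *Suppose $n\sum_xp_xq_x=o(\varepsilon)$ and $1\le d=o(n)$. For every constant $\gamma\ge2$,*

$$\mathcal P\Big[k_x\ge\frac{\gamma n}{d}\Big]\log e-O\Big(\frac{\log\gamma}{\gamma}\Big)-o(1)\ \le\ \frac{\mathsf{OPT}-\mathcal E}{n}\ \le\ \mathcal P\Big[k_x>\frac{n}{\gamma d}\Big]\log e+\frac1\gamma+o(1).$$

Suppose that, for every constant $\gamma$, the keys with $k_x$ within a factor $\gamma$ of $n/d$ have probability $o(1)$. Then

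$$\mathsf{OPT}=\mathcal E+n\log e\cdot\mathcal P[k_x\ge n/d]\pm o(n).$$

An optimal design stores the cheap keys statically and gives fingerprints to the expensive ones. Theorem 4 does not require $\varepsilon$ to be small.

**The idea of the proof.** Split the keys into $g$ groups. Starting from the *same* state, replace each group in turn, which gives $g$ alternative successor states. Then draw a *replica*: a second input, sampled from the posterior distribution given the state. Call a replica key *erased* if some successor rejects it.

If most replica keys are erased, each revealed group of true keys rules out its share of the candidates for the others. The state then holds $\log e$ extra bits per key.

If many replica keys are never erased, every successor remembers them. They carry $L$ bits each about the original input, and on average at least a $1/g$ share of that information concerns the group just deleted. This wastes $\Omega(nL/g)$ bits, which is too much when $g=o(L)$.

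### 1.2 Related Work

**Dynamic filters.** Static filters with $o(n)$ redundancy are due to Dietzfelbinger and Pagh [8] and Porat [13]. Lovett and Porat [12] separated static from insertion-only filters for constant $\varepsilon$. Kuszmaul and Walzer [11] proved that deletions cost $\Omega(n)$ bits, whereas insertions cost only $o(n)$ bits when $\varepsilon=o(1)$. Kuszmaul, Liang and Zhou [10] obtained the constant $\log e$, for filters without false negatives that support $\omega(n)$ operations.

For constant $\varepsilon$, Chen, Shen and Yu [6] proved a linear redundancy bound by studying the posterior distribution after one batch of replacements. They suggest coupling several successor states as a way forward. Blelloch et al. [2] give constant-time, entropy-coded fingerprint filters.

**Value-dynamic retrieval.** Hu, Kuszmaul, Liang and Zhou [9] proved the $n\log e$ bound for retrieval with no limit on the number of updates. Their argument is the closest to ours, and it also has two cases. Either non-keys interfere with the stored keys, which compresses the key set, or they provide extra storage.

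Our Lemma 9 adapts the step of [9, 10] in which keys are revealed one after another while the set of candidates shrinks. The main new ingredient is Lemma 10. It needs only one batch of legal updates, and it applies to accepted sets as well as to stored values.

**Distribution-aware filters.** Giving different keys different error rates goes back to Bruck, Gao and Jiang [4] and underlies partitioned learned Bloom filters [14]. Bercea, Houen and Pagh [1] give upper and lower bounds with additive $O(n)$ terms, for filters without deletions and assuming $n\sum_xp_xq_x\le\varepsilon$. They bound the false positive rate for all but an unlikely family of input sets, whereas Definition 1 bounds its average.

### 1.3 Paper Organization

Sec. 2 collects three facts about entropy. Sec. 3 proves a general lower bound and derives Theorem 2. Sec. 4 proves Theorem 3, and Sec. 5 proves Theorem 4.

## 2 Preliminaries

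We use the following standard facts [7]. For positive weights $\mu$, we write $\mu(B)=\sum_{x\in B}\mu(x)$.

**Fact 5 (Gibbs' inequality).** *If $\pi(\cdot\mid\Theta)$ is a probability distribution for each value of $\Theta$, then $H(W\mid\Theta)\le\mathbb E\log(1/\pi(W\mid\Theta))$. In particular, if $W$ always lies in a set $B$ determined by $\Theta$, then $H(W\mid\Theta)\le\mathbb E\log(\mu(B)/\mu(W))$.*

**Fact 6 (Han's inequalities).** *If $W_1,\dots,W_g$ are independent given $\Theta$, and $W_{-i}$ omits $W_i$, then for every random variable $R$,*

$$\sum_iI(R;W_i\mid\Theta)\le I(R;W_1,\dots,W_g\mid\Theta)\le\sum_iI(R;W_i\mid W_{-i},\Theta).$$

**Fact 7 (First success).** *Read independent, identically distributed candidates from the tape until one satisfies a condition that holds with probability $p$, where $p$ may depend on the input. The index of that candidate has a prefix-free encoding of expected length $\Delta+O(\log(\Delta+2))$, where $\Delta=\mathbb E\log(1/p)$.*

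Fact 7 follows from Elias coding and Jensen's inequality.

## 3 The Lower Bound

### 3.1 The Experiment

A *record* is a pair $(a,b)$ from a finite set $\Omega=\Omega_1\times\Omega_2$. Records follow a product distribution $P=P_1\times P_2$ with full support. An update keeps the *label* $a$ and redraws the *content* $b$. In retrieval, the label is a key and the content is its value. In a filter, there is only one label and the content is a key.

Fix positive weights $\nu$ on $\Omega_2$, and put

$$\mu(a,b)=P_1(a)\,\nu(b),\qquad \kappa=\log(\mu/P),\qquad \bar\kappa=\mathbb E_P[\kappa].$$

The *width* of a set $B\subseteq\Omega$ is $w(B)=\max_a\nu\{b:(a,b)\in B\}$. Note that $\mu(B)\le w(B)$.

Let $n=gd$ with $g\ge2$. The input $X=(X_1,\dots,X_g)$ consists of $g$ groups of $d$ independent records. Let $Z$ be a list of $d$ fresh contents, and let $X^{(i)}$ be $X$ with the contents of group $i$ replaced by $Z$. Let $\rho$ be public randomness, independent of $(X,Z)$, and write $C=(\rho,Z)$. We consider discrete random states $V,V_1,\dots,V_g$ and sets $A,A_1,\dots,A_g\subseteq\Omega$ with four properties.

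1. The set $A$ is a function of $(\rho,V)$. Moreover, $V_i=F(\rho,V,X_i,Z)$ and $A_i=F'(\rho,V_i)$, where $F$ and $F'$ do not depend on $i$.
2. The set $A$ contains all records of $X$, and $A_i$ contains all records of $X^{(i)}$.
3. We have $\mathbb E\,w(A)\le1$ and $\mathbb E\,w(A_i)\le1$.
4. Given $(V,C)$, the law of $X$ is invariant under permuting the groups and under permuting the records within a group.

Define the redundancy $r$ by

$$n(\bar\kappa+r)=\max\{H(V\mid\rho),H(V_1\mid\rho),\dots,H(V_g\mid\rho)\},$$

and put $\beta=3/g+\log(n+1)/n$.

**Theorem 8.** *We have $r\ge0$, and the following hold.*

*(i) If $\kappa\ge-1$ everywhere, then for every $\gamma\ge1$,*

$$r\ge P[\kappa\ge\gamma g]\,\log e-O\Big(\frac{\log2\gamma}{\gamma}+\frac{\log g}{g}\Big).$$

*(ii) If $\gamma>0$ and $\kappa\ge\gamma g$ everywhere, then $r\ge(\gamma-\beta)/(10+3\gamma)$.*

We use one inequality repeatedly. Suppose that $W\sim P$ is independent of $\Theta_0$ and always lies in a set $B$ determined by $(\Theta_0,\Theta)$. Fact 5 and Jensen's inequality give

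$$I(W;\Theta\mid\Theta_0)\ge\bar\kappa-\log\mathbb E\,\mu(B).\tag{1}$$

Let the replica $Y=(Y_1,\dots,Y_n)$ be a copy of the $n$ records of $X$ that is conditionally independent of $X$ given $(V,C)$. Then $(Y,V,C)$ has the same law as $(X,V,C)$, so every $Y_s$ lies in $A$. By Property 4, all records of $X$ and $Y$ have the same conditional law given $(V,C)$. Define

$$K_j=A\cap A_1\cap\dots\cap A_j,\qquad K=K_g,\qquad \theta=\Pr[Y_1\notin K],\qquad \theta'=\mathbb E\,\mu(A\setminus K).$$

The records of $A\setminus K$ are the *erased* ones.

### 3.2 The Cost of Erasing

Put $G(t)=\frac1g\sum_{j=0}^{g-1}\log\frac1{1-tj/g}$ for $t\in[0,1]$.

**Lemma 9.** *We have $r\ge G(\theta')$. For every $\mathcal H\subseteq\Omega$ with $h=P(\mathcal H)>0$, we also have $r\ge h\,G(\theta_{\mathcal H})$, where $\theta_{\mathcal H}=\Pr[Y_1\notin K\mid Y_1\in\mathcal H]$.*

*Proof.* By Properties 1 and 4, the sets $A_1,\dots,A_g$ are exchangeable given $(V,C)$. An erased record is missing from at least one of them. Hence, for every $y\in A$,

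$$\Pr[y\notin K_j\mid V,C]\ \ge\ \tfrac jg\,\Pr[y\notin K\mid V,C].\tag{2}$$

The chain rule, the independence of the records and Fact 6 give

$$n(\bar\kappa+r)\ge I(V;X\mid C)\ge\sum_{j=0}^{g-1}\ \sum_{W\text{ in }X_{j+1}}I(W;V,X_{\le j}\mid C).\tag{3}$$

Fix a record $W$ of group $j+1$. It survives the update of each earlier group, so $W\in K_j$. Also, $K_j$ is determined by $(V,X_{\le j},C)$.

By (2) and Property 3, $\mathbb E\,\mu(K_j)\le1-\theta'j/g$. So by (1), the term for $W$ in (3) is at least $\bar\kappa-\log(1-\theta'j/g)$. Summing gives the first claim.

For the second claim, write that term as $I(W;V\mid C)+I(W;X_{\le j}\mid V,C)$. The first summand is at least $\bar\kappa$ by (1). The second is the relative entropy of the law of $(W,X_{\le j},V,C)$ with respect to the law of $(Y_1,X_{\le j},V,C)$.

Classify the first coordinate as lying outside $\mathcal H$, in $\mathcal H\cap K_j$, or in $\mathcal H\setminus K_j$. Under the first law, these outcomes have probabilities $1-h$, $h$ and $0$. Under the second, the first outcome has probability $1-h$, and by (2) the second has probability at most $h(1-\theta_{\mathcal H}j/g)$. By data processing, the relative entropy is at least $-h\log(1-\theta_{\mathcal H}j/g)$. Substituting in (3) finishes the proof. ∎

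### 3.3 The Cost of Not Erasing

**Lemma 10.** *We have*

$$\frac1g\,\mathbb E\big[\kappa(Y_1)\,\mathbf 1\{Y_1\in K\}\big]\le2r+(\theta+\theta')\log e+\beta .$$

*Proof.* Let $T=\{s:Y_s\in K\}$ and $t=n-|T|$, so that $\mathbb E\,t=n\theta$. Let $R=(T,(Y_s)_{s\in T})$ be the part of the replica that is not erased. Put $z=\mu(A\setminus K)$ and

$$\Gamma=\mathbb E\sum_{s\in T}\log\frac1{\mu(Y_s)},\qquad \Gamma'=\mathbb E\sum_{s\notin T}\log\frac1{\mu(Y_s)},\qquad \Lambda=\mathbb E\sum_{s\in T}\kappa(Y_s).$$

Then $\Gamma+\Gamma'=nH(P)-n\bar\kappa$, and the left side of the lemma is $\Lambda/(gn)$. Write $\mathbf a$ for the labels of $X$, $\mathbf b$ for its contents, and $\mathbf b_{-i}$ for the contents outside group $i$. Expressions of the form $t\log(\cdot)$ are zero when $t=0$.

We estimate the entropy of $R$ under three kinds of conditioning.

*Step 1: given a successor state.* Describe $t$, then $T$, and then each $Y_s$ with $s\in T$ as an element of $A_i$. By Fact 5,

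$$H(R\mid V_i,\rho)\le\log(n+1)+\mathbb E\log\binom nt+\mathbb E\big[(n-t)\log\mu(A_i)\big]+\Gamma .$$

We have $\binom nt\le(en/t)^t$ and $(n-t)\ln\mu(A_i)\le(n-t)(\mu(A_i)-1)\le n\mu(A_i)-n+t$. By Property 3,

$$H(R\mid V_i,\rho)\le\Gamma+\mathbb E\Big[t\log\frac{en}t\Big]+n\theta\log e+\log(n+1).\tag{4}$$

*Step 2: given the whole input.* By the definition of the replica,

$$H(Y\mid X,V,C)=H(X\mid V,C)\ge nH(P)-n(\bar\kappa+r)=\Gamma+\Gamma'-nr .$$

The records of $Y$ that $R$ omits lie in $A\setminus K$, which is determined by $(X,V,C)$. So Fact 5 gives $H(Y\mid R,X,V,C)\le\Gamma'+\mathbb E[t\log z]$. Subtracting,

$$H(R\mid X,C)\ge I(R;Y\mid X,V,C)\ge\Gamma-nr-\mathbb E[t\log z].\tag{5}$$

*Step 3: given only the labels.* The records of $Y$ are independent draws from $P$ given $C$. Apply Fact 5 to the omitted records, with distribution $P$. This gives

$$H(R\mid C)\ge nH(P)-H(Y\mid R,C)\ge\mathbb E\sum_{s\in T}\log\frac1{P(Y_s)}=\Gamma+\Lambda .$$

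Given $(V,\mathbf a,C)$, each content of $X$ lies in a known set of $\nu$-weight at most $w(A)$. Facts 5 and 6 and Jensen's inequality therefore give $I(V;\mathbf b\mid\mathbf a,C)\ge n\bar\kappa$. It follows that $I(V;\mathbf a\mid C)\le nr$.

Now $R$ is determined by $(Y,T)$, the set $T$ takes at most $2^n$ values, and $Y$ is independent of $\mathbf a$ given $(V,C)$. Hence $I(R;\mathbf a\mid C)\le I(V;\mathbf a\mid C)+n\le nr+n$, and

$$H(R\mid\mathbf a,C)\ge\Gamma+\Lambda-nr-n.\tag{6}$$

*Step 4: charging the successors.* The list $X^{(i)}$ consists of $n$ independent records, all in $A_i$. By (1) and Fact 6, $I(V_i;X^{(i)}\mid\rho)\ge n\bar\kappa$. Since $H(V_i\mid\rho)\le n(\bar\kappa+r)$, and $X^{(i)}$ is determined by $(\mathbf a,\mathbf b_{-i},Z)$,

$$nr\ge I(V_i;R\mid X^{(i)},\rho)\ge H(R\mid\mathbf a,\mathbf b_{-i},C)-H(R\mid V_i,\rho).\tag{7}$$

The contents of the $g$ groups are independent given $(\mathbf a,C)$. The second inequality of Fact 6 thus says that

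$$\frac1g\sum_iH(R\mid\mathbf a,\mathbf b_{-i},C)\ge\frac1gH(R\mid\mathbf a,C)+\Big(1-\frac1g\Big)H(R\mid X,C).$$

Average (7) over $i$ and insert (4), (5) and (6). The terms $\Gamma$ cancel, leaving

$$\frac\Lambda g\le2nr+\frac ng+n\theta\log e+\log(n+1)+\mathbb E\Big[\Big(1-\frac1g\Big)t\log\frac{enz}t+\frac1g\,t\log\frac{en}t\Big].$$

For all $y>0$ we have $t\ln(ey/t)\le y$. So the last expectation is at most $(n\theta'+n/g)\log e$. Dividing by $n$ and using $1+\log e<3$ proves the lemma. ∎

### 3.4 Proof of Theorem 8

Lemma 9 gives $r\ge0$.

*Part (i).* Let $\mathcal H=\{\kappa\ge\gamma g\}$ and $h=P(\mathcal H)$. We may assume $h>0$ and $r\le\log e$. Put $\delta=1-\theta_{\mathcal H}$. The left side of Lemma 10 is at least $\gamma h\delta-1/g$, and its right side is $O(1)$. Hence $h\delta=O(1/\gamma)$.

Let $\psi=\min\{1,\delta+1/g\}$. For $y\in[j/g,(j+1)/g]$ we have $1-\theta_{\mathcal H}j/g\le1-y+\psi$. Therefore

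$$G(\theta_{\mathcal H})\ge\int_0^1\log\frac{1}{1-y+\psi}\,\mathrm dy=\big(1-(1+\psi)\ln(1+\psi)+\psi\ln\psi\big)\log e\ge\log e-\psi\log\frac{e^2}\psi .$$

Lemma 9 now gives $r\ge h\log e-h\psi\log(e^2/(h\psi))$. Since $h\psi\le\min\{1,\,O(1/\gamma)+1/g\}$, the claim follows.

*Part (ii).* For $g\ge2$ we have $G(t)\ge\frac{g-1}{2g}\,t\log e\ge\frac t4\log e$. Lemma 9 with $\mathcal H=\Omega$ gives $\theta\log e\le4r$ and $\theta'\log e\le4r$. In particular, $\theta\le3r$. Lemma 10 then gives $\gamma(1-3r)\le10r+\beta$, which is the claim. ∎

**Leftover records.** If $d$ does not divide $n$, put $g=\lfloor n/d\rfloor$. Let $X_0$ consist of the remaining $n-gd$ records, which are never updated and lie in every accepted set. By (1) and Fact 6,

$$H(V\mid\rho)\ge(n-gd)\bar\kappa+H(V\mid\rho,X_0),$$

and likewise for each $V_i$. We apply Theorem 8 to the other $gd$ records, with $X_0$ added to the public randomness. Its $r$ then satisfies

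$$\max\{H(V\mid\rho),H(V_1\mid\rho),\dots,H(V_g\mid\rho)\}\ge n\bar\kappa+gd\,r.\tag{8}$$

### 3.5 Proof of Theorem 2

We may take $d=\lceil\gamma n/L\rceil$. Then $d=o(n)$, and $g=\lfloor n/d\rfloor$ satisfies $g\to\infty$ and $g\le L/\gamma$. Suppose the structure uses $M$ bits.

Independent draws from $[u]$ may repeat, so we draw keys from a larger universe $[N]$. Here $N\ge n^32^L$ is a multiple of $u$. The two experiments use uniform distributions and are set up as follows.

| | Label | Content | Initial weight $\nu_0$ of a content |
|---|---|---|---|
| Filter | trivial | key in $[N]$ | $2^L/N$ |
| Retrieval | key in $[N]$ | $L$-bit value | $1$ |

In both cases $\nu_0/P_2=2^L$.

*Making the operations legal.* If two drawn keys coincide, all states are a special symbol that accepts every record. This has probability at most $2n^2/N$, so it adds $o(1)$ to the expected width.

Otherwise, read uniformly random maps $\phi:[N]\to[u]$ with equal-sized fibres until one is injective on all drawn keys. There are at most $2n$ such keys, so each map succeeds with probability at least $\prod_{j<2n}(1-j/u)=2^{-o(n)}$. By Fact 7, the index of $\phi$ costs $o(n)$ bits. These maps are independent of the structure's own tape, and both are part of $\rho$.

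Store the images of the keys of $X_0$ and $X$, in sorted order. The state $V$ consists of the resulting memory and the index of $\phi$. To obtain $V_i$, update group $i$. For a filter, this means deleting its keys and inserting those of $Z$, each batch in sorted order. For retrieval, it means assigning the values $Z$.

A filter state accepts $x$ if the filter accepts $\phi(x)$. All operation sequences are legal and independent of the filter's tape. So the expected accepted fraction is at most $\varepsilon+n/u$, and the expected width is at most $1+o(1)$. A retrieval state accepts $(a,b)$ if the query $\phi(a)$ returns $b$, which gives width $1$.

*Repairing false negatives.* Suppose the filter rejects each present key with probability at most $\sigma=o(1/L^2)$. Let $D\subseteq[u]$ be the set of keys that are wrongly rejected in at least one of the $g+1$ states. Then $\mathbb E|D|\le(g+1)n\sigma$.

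Read random subsets of $[u]$, each containing every key independently with probability $\varepsilon^2$, until one contains $D$. Add its index to all states, and let them also accept its elements. The index costs $o(n)$ bits, because $2L(g+1)n\sigma=o(n)$. The expected accepted fraction grows by at most $\varepsilon^2+2n/u=o(\varepsilon)$. The set $D$ is unchanged by the permutations in Property 4.

*Conclusion.* Properties 1, 2 and 4 hold. Dividing $\nu_0$ by a suitable factor $1+o(1)$ gives Property 3, with the constant function $\kappa=L-o(1)\ge(\gamma-o(1))g$. Every state has entropy at most $M+o(n)$ given $\rho$. By (8),

$$M\ge nL+(1-o(1))\,nr-o(n).$$

Theorem 8(ii) gives the first bound on $c(\gamma)$. Theorem 8(i), applied with $\gamma/2$, gives the second. ∎

## 4 Structures for Few Updates

We now prove Theorem 3. A *fingerprint table* with capacity $m$ and error $f$ stores the multiset of hash values of at most $m$ keys, in a range of size $\lceil m/f\rceil$. It supports insertions and deletions. Counting multisets shows that it needs $m\log(e/f)+O(mf+1)$ bits [5].

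With $m=n$ and $f=\varepsilon$, this is a filter with redundancy $n\log e+o(n)$. For retrieval, a minimal perfect hash function and an array of values achieve the same bound, by Fact 7. It remains to achieve redundancy $2dL+o(n)$.

### 4.1 Construction

The filter has two phases, following the insertion-only filter of Kuszmaul and Walzer [11]. We add a blacklist, so that deleted keys are rejected as well. Let $n_1=\lfloor(1-L^{-1/2})n\rfloor$ and $n_2=n-n_1+d$.

**First phase.** Use a fingerprint table with hash function $h_1$ and range size $m_1=\lceil nL/\varepsilon\rceil$. When it first holds $n_1$ keys, *freeze* it by replacing it with two objects:

- the index of the first random set $B\subseteq[m_1]$ that contains all stored fingerprints, where each candidate contains each element independently with probability $(1-2/L)\varepsilon$;
- the set $D$ of fingerprints that occur more than once.

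**Second phase.** At most $n_2$ insertions follow the freeze. They go to a fingerprint table $\mathcal T$ with capacity $n_2$, error $\varepsilon/L$ and an independent hash function $h_2$. We also keep a blacklist $J\subseteq[m_1]$, initially empty. A key $x$ is accepted if

$$\text{(a)}\ \ h_1(x)\in B\setminus J\qquad\text{or}\qquad\text{(b)}\ \ h_2(x)\in\mathcal T .$$

To delete $x$, test both conditions. If only (a) holds and $h_1(x)\notin D$, add $h_1(x)$ to $J$. If only (b) holds, remove one copy of $h_2(x)$ from $\mathcal T$. Otherwise do nothing.

### 4.2 Analysis

**Errors.** The first phase has false positive rate at most $\varepsilon/L$. In the second phase, every frozen key that has not been deleted satisfies (a), and every other present key has its own copy in $\mathcal T$. Deletions preserve this invariant. If only one condition holds, it identifies where $x$ is stored, and we blacklist only fingerprints that no other frozen key shares. So there are no false negatives.

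Fix an absent key $x$. Except with probability $2\varepsilon/L$, it shares neither its $h_1$-value with another frozen key nor its $h_2$-value with another key inserted after the freeze. Assume this is so.

If $x$ was frozen, its first deletion after the freeze blacklisted it, and any later deletion removed it from $\mathcal T$. So it is rejected. If $x$ was not frozen, it is rejected unless $h_1(x)\in B$, which has probability $(1-2/L)\varepsilon$. In both cases the false positive probability is at most $\varepsilon$.

**Space.** The first phase uses $n_1(L+O(\log L))\le nL$ bits. After the freeze, the four components have the following expected sizes.

- The index of $B$ takes $n_1L+o(n)$ bits, by Fact 7.
- The set $D$ has at most $n\varepsilon/L$ elements in expectation and takes $O(\varepsilon n+\log n)$ bits.
- The table $\mathcal T$ takes $n_2(L+O(\log L))=n_2L+o(n)$ bits.
- The blacklist has at most $d$ elements and takes $d\log(em_1/d)+O(1)=dL+o(n)$ bits.

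The total is $nL+2dL+o(n)$.

**Retrieval.** Store the index of the first random function that returns all the initial values. Also store the index of the first random function into $[nL]$ that is injective on the keys. By Fact 7, the two indices take $nL+o(n)$ bits.

Keep a list of the hash values of the updated keys, together with their current values. The list takes $dL+o(n)$ bits. A query consults the list first and otherwise evaluates the initial function. This completes the proof of Theorem 3. ∎

## 5 The Distribution-Aware Filter

We now prove Theorem 4. Put $\eta=n\sum_xp_xq_x/\varepsilon=o(1)$.

### 5.1 The Lower Bound

Let $\nu_0(x)=\max\{p_x,q_x/\tau\}=p_x2^{k_x}$. The definition of $\tau$ gives $\sum_x\max\{0,p_x-q_x/\tau\}=1-\varepsilon/\tau$. So every $B\subseteq\mathcal U$ satisfies

$$\nu_0(B)\le1+\frac{\mathcal Q(B)-\varepsilon}{\tau}.$$

The current set has expected $\mathcal Q$-mass at most $\eta\varepsilon$, and $\varepsilon\le\tau$. Hence every accepted set $A$ satisfies $\mathbb E\,\nu_0(A)\le1+\eta$.

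Run the experiment of Sec. 3 with trivial labels, $P=\mathcal P$, $\nu=\nu_0/(1+\eta)$ and $g=\lfloor n/d\rfloor\to\infty$. Property 4 holds because the filter is built from an unordered multiset. We have $\kappa(x)=k_x-\log(1+\eta)$. For large $n$ this is at least $-1$, and it is at least $\gamma g/2$ whenever $k_x\ge\gamma n/d$. Theorem 8(i) and (8) give the lower bound of Theorem 4.

### 5.2 Construction

We need a fingerprint table in which different keys have different error rates.

**Lemma 11.** *Let $\mathcal K\subseteq\mathcal U$, let $f_x\in(0,1]$ for $x\in\mathcal K$, and let $\xi\in(0,1)$. Suppose that at each time there are at most $m$ current keys, which are independent draws from $\mathcal P$. There is a table that maintains those in $\mathcal K$, has no false negatives, and has a false positive on $x\in\mathcal K$ with probability at most $f_x$. Its expected size is at most*

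$$m\sum_{x\in\mathcal K}p_x\Big(\log\frac e{f_x}+\xi+f_x+mp_x\Big)+O(1/\xi).$$

*If there are no deletions, the summands $f_x$ and $mp_x$ can be omitted.*

*Proof.* For $j\ge0$, let $\mathcal K_j$ be the keys of $\mathcal K$ with $j\xi\le\log(1/f_x)<(j+1)\xi$, and put $\lambda_j=2^{-(j+1)\xi}$. Hash $\mathcal K_j$ uniformly into $m_j=\lceil m\mathcal P(\mathcal K_j)/\lambda_j\rceil$ cells, and store the number $N_c$ of current draws in each cell $c$. A key of $\mathcal K$ is accepted if its cell is nonempty. A key $x\in\mathcal K_j$ is then a false positive with probability at most $\lambda_j\le f_x$.

Encode the counts with a Shannon code for independent Poisson variables, with mean $\lambda_j$ in class $j$. The code length is at most

$$1+\log e\sum_jm_j\lambda_j+\sum_{\text{draws }x\in\mathcal K}\Big(\log\frac1{f_x}+\xi\Big)+\sum_c\log N_c!\,.$$

The first sum is at most $m\mathcal P(\mathcal K)+O(1/\xi)$. Since $\log N_c!\le\binom{N_c}2$, the last sum is at most the number of colliding pairs of draws. That number has expectation at most $m^2\sum_{x\in\mathcal K}p_x^2+m\sum_j\mathcal P(\mathcal K_j)\lambda_j$. Without deletions, we cap every count at $1$ and the last sum vanishes. ∎

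Let $\ell=n/(\gamma d)$ and $\xi=\max\{\eta,\sqrt{d/n}\}$, so that $\ell\to\infty$ and $\xi\to0$. Call $x$ *heavy* if $k_x>\ell$, and *light* otherwise. Put $f_x=(1-2\xi)2^{-k_x}$. The filter has three parts.

1. Heavy keys go to a table from Lemma 11 with $m=n$ and error rates $f_x$.
2. For the initial light keys, we store the index of the first random set that contains them all. Each candidate set contains each light key $x$ independently with probability $f_x$.
3. Light keys inserted later go to a table from Lemma 11 with $m=d$ and error rates $\xi2^{-k_x}$.

Deletions of light keys are ignored. A heavy key is accepted if part 1 accepts it, and a light key is accepted if part 2 or part 3 does.

### 5.3 Analysis

There are no false negatives. The deleted keys have expected $\mathcal Q$-mass at most $d\sum_xp_xq_x\le\xi\varepsilon$. Apart from these, a key $x$ is a false positive with probability at most $(1-\xi)2^{-k_x}$. Since $\sum_xq_x2^{-k_x}=\varepsilon$, the false positive rate is at most $\varepsilon$.

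A heavy key has $f_x\le2^{-\ell}=o(1)$ and $p_x\le q_x/\tau$. The latter gives $n^2\sum_{x\text{ heavy}}p_x^2\le\eta n$. So part 1 uses

$$n\sum_{x\text{ heavy}}p_x(k_x+\log e)+o(n)$$

bits. By Fact 7, part 2 uses $n\sum_{x\text{ light}}p_xk_x+o(n)$ bits. Part 3 uses at most $d(\ell+\log(1/\xi)+O(1))+O(1/\xi)=n/\gamma+o(n)$ bits. The sum is the upper bound of Theorem 4. ∎

### 5.4 Remarks

Our constructions show that the lower bounds are tight in space; they are not designed to be fast. Two questions remain open. The first is the exact redundancy when $d=\Theta(n/L)$, where Theorems 2 and 3 agree only up to a constant factor. The second is the exact space of a fully dynamic filter with constant $\varepsilon$. There each key carries only $O(1)$ bits, so Lemma 10 no longer forces nearly all of the replica to be erased.
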